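\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\ep{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cG{{\mathcal G}}
\newcommand\cE{{\mathcal E}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fl{{\mathfrak l}}
\newcommand\ii{{\rm i}}
\newcommand\dd{{\mathrm d}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]

\begin{document}

\title{A Bethe--Sommerfeld theorem in measure for planar periodic composites of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral gaps, at all frequencies, of a planar periodic array of soft inclusions in a homogeneous matrix. We prove that the proportion $\delta(\Lambda)$ of the interval $(0,\Lambda)$ occupied by gaps satisfies $\int_0^\infty\delta(\Lambda)^2\Lambda^{-1}\dd\Lambda\le C$. The constant depends only on the relative distance from the inclusion to the boundary of the period cell, and not on the period, the contrast, the shape of the inclusion or its internal structure. In particular, the spectrum has density one. For a Lipschitz inclusion the gaps in $(0,\Lambda)$ have total length $O(\Lambda^{7/8})$, uniformly as the contrast grows. As a consequence we determine the asymptotics of the ``double-porosity'' spectrum on the whole half-line, up to a set of vanishing logarithmic measure. In every dimension we show that the widths of the frequency gaps are square summable, with an explicit bound independent of the contrast.
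\end{abstract}

\section{Introduction}

This article is about the set of frequencies at which waves cannot propagate through a periodic composite. High contrast between the components is the best understood way of creating such frequencies, see \cite{FK}, \cite{HL}, \cite{Zhikov}. In the ``double-porosity'' model
\begin{equation}\label{dp}
\cA^\ep=-{\rm div}\bigl(A^\ep(x/\ep)\nabla\bigr),
\end{equation}
the matrix $A^\ep$ is of order $\ep^2$ on a periodic set of inclusions and of order one elsewhere. As $\ep\to0$, the spectrum of $\cA^\ep$ converges on bounded intervals to a set with infinitely many gaps. Cherednichenko and Cooper \cite{CC} strengthened this statement to an order $O(\ep)$ approximation of the resolvent in the operator norm. Further quantitative results are given in \cite{CEK}, \cite{CKS}, \cite{JLV}.

An estimate for $(\cA^\ep+I)^{-1}$ carries no information about the spectrum above the reciprocal of its error. For any given composite it therefore leaves out all but finitely many bands, and one would like to know how much of the rest of the half-line is covered by gaps. For periodic Schr\"odinger operators in dimension $d\ge2$ this is the subject of the Bethe--Sommerfeld conjecture, according to which the number of gaps is finite. The conjecture is now a theorem, see \cite{DT}, \cite{Parnovski}, \cite{PS} and the references there. Its proofs treat the periodic terms as a lower-order perturbation of an operator with constant coefficients, which is not possible for a composite, {\it cf.} \cite[Section 6.1.3]{Kuchment}. Finiteness is known for certain separable media \cite{Vorobets}, whereas the recent work \cite{AGQ} constructs a planar medium with infinitely many gaps. We are not aware of an earlier result showing that the spectrum has positive density even for a square lattice of discs of a prescribed contrast.

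The focus of the present paper is a form of the Bethe--Sommerfeld property that holds for all planar arrays of soft inclusions: the gaps have density zero, with a bound that does not depend on the contrast. The inclusions may have merely measurable coefficients and arbitrarily many resonances in a given frequency range. This uniformity allows us to describe the spectrum of \eqref{dp} on the whole half-line. Up to a set of small logarithmic measure, the gaps come from two sources only: the resonances of the inclusions, at energies of order one, and the perforated matrix, at energies of order $\ep^{-2}$. The second family is not seen by resolvent convergence. We do not prove that the number of gaps is finite, and for $d\ge3$ we obtain only a weaker sum rule.

The proof uses the waves that travel along a straight corridor between two rows of inclusions, which are analogues of the ``bouncing ball'' quasimodes of \cite{BZ}, \cite{Hassell}. By themselves they show only that the gaps have bounded length. Our main observation is that if the quasimomentum is set equal to the frequency $k$, then $k$ times the fibre resolvent is a Herglotz function of $k$, because no signal is faster than the waves in the matrix. The associated spectral measure has bounded mass. Hence, in most octaves, the corridor waves are very weakly coupled to the rest of the medium. They can then be stopped only by a backward wave with almost the same quasimomentum, and we show that this coincidence is rare. The use of Herglotz functions for bounds of this kind is familiar from the theory of passive systems \cite{BLG}, and the last step is in the spirit of Wegner's estimate \cite{Wegner}.

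The paper is organised as follows. Section \ref{setup} describes the class of media, and Section \ref{results} states the results. In Section \ref{bloch} we introduce the operator family on which the analysis is based. Section \ref{aux} collects two auxiliary estimates. Section \ref{mainproof} proves the main result, treating high and low frequencies separately. In Section \ref{rate} we derive the rate for Lipschitz inclusions, and in Section \ref{global} we find the global asymptotics of the spectra of $\cA^\ep$. Section \ref{sumrule} contains the sum rule in arbitrary dimension, and Section \ref{examples} discusses two examples.

\section{Problem setup}\label{setup}

Let $Q=[0,1)^2$ and $\T=\R^2/{\mathbb Z}^2$. Consider a real symmetric matrix function $A$ and a scalar function $\rho$, both $Q$-periodic, measurable, bounded and uniformly positive. We denote by
\[
\cA=-\rho^{-1}{\rm div}(A\nabla)
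\]
the self-adjoint operator in $L^2(\R^2,\rho\,\dd x)$ generated by the form $\int A\nabla u\cdot\overline{\nabla v}$ on $H^1(\R^2)$. For $h\in(0,1/2)$ let $S=\{|x_1|<h\}$ and $S'=\{|x_2|<h\}$, regarded as subsets of $\T$. Our standing assumption is
\begin{equation}\label{H}
A=I,\ \ \rho=1\ \ \text{on } S\cup S',\qquad\qquad A_{11}\le\rho\ \ \text{on }\T.
\end{equation}
Thus the medium is homogeneous near the boundary of the cell, and it is nowhere faster, in the direction $x_1$, than it is there.

For the double-porosity operator \eqref{dp} we take an open set $Q_0$ with $\overline{Q}_0\subset(0,1)^2$ and put
\[
A^\ep=\ep^2A_0\ \text{ on }Q_0,\qquad A^\ep=I\ \text{ on }Q_1:=Q\setminus Q_0,
\]
where $A_0$ is real symmetric, measurable, bounded and uniformly positive. Then $\ep^2\cA^\ep$ is unitarily equivalent to $\cA$ with $A=A^\ep$, $\rho=1$, and \eqref{H} holds as soon as $\ep^2A_0\le I$.

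We write
\[
\cG=(0,\infty)\setminus\sigma(\cA),\qquad \delta(\Lambda)=\Lambda^{-1}\bigl|\cG\cap(0,\Lambda)\bigr|,\qquad \fl(U)=\int_U\frac{\dd\lambda}{\lambda},\quad U\subset(0,\infty).
\]
The logarithmic measure $\fl(\cG)$ is the sum of the relative widths $\log(b/a)$ of all gaps $(a,b)$. The number of negative squares of a form or of a self-adjoint operator is denoted by $n_-$. Unless stated otherwise, the letters $C$ and $c$ stand for positive constants that depend only on $h$.

\section{The main results}\label{results}

\begin{theorem}\label{main}
Under the assumption \eqref{H} one has
\begin{equation}\label{mainest}
\int_0^\infty\delta(\Lambda)^2\,\frac{\dd\Lambda}{\Lambda}\le C\Bigl(1+\log_+\int_Q\rho\Bigr),
\end{equation}
where $C$ depends only on $h$. In particular, $\delta(\Lambda)\to0$ as $\Lambda\to\infty$.
\end{theorem}

The left-hand side of \eqref{mainest} does not change when the operator is multiplied by a positive constant. The estimate therefore holds for all the operators $\cA^\ep$ with $\ep^2A_0\le I$, with one and the same right-hand side.

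\begin{theorem}\label{ratethm}
Let $Q_0$ be a connected Lipschitz domain with $\overline{Q}_0\subset(0,1)^2$, and let $q<1$. Suppose that $A=I$, $\rho=1$ on $Q_1$ and $A\le q\rho I$ on $Q_0$. Then
\[
\bigl|(0,\Lambda)\setminus\sigma(\cA)\bigr|\le C\Lambda^{7/8}\qquad\text{for all }\Lambda>0,
\]
where $C$ depends only on $Q_0$ and $q$.
\end{theorem}

Let $\lambda_j$, $\varphi_j$ be the eigenvalues and real orthonormal eigenfunctions of $-{\rm div}(A_0\nabla)$ in $Q_0$ with the Dirichlet condition. Following \cite{Zhikov}, set
\[
\beta(\lambda)=\lambda\Bigl(1+\lambda\sum_j(\lambda_j-\lambda)^{-1}\Bigl(\int_{Q_0}\varphi_j\Bigr)^2\Bigr),\qquad
\Sigma_0=\{\lambda\ge0:\beta(\lambda)\ge0\}\cup\{\lambda_j\}_j .
\]
Let $\Sigma_1$ be the spectrum of the Neumann Laplacian on the perforated plane $\R^2\setminus(\overline{Q}_0+{\mathbb Z}^2)$.

\begin{theorem}\label{globalthm}
Let $Q_0$ be as in Theorem \ref{ratethm} and have connected complement. Then the symmetric difference of the sets $\sigma(\cA^\ep)$ and $\Sigma_0\cap\ep^{-2}\Sigma_1$ has logarithmic measure tending to zero as $\ep\to0$. Moreover,
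\begin{equation}\label{total}
\lim_{\ep\to0}\fl\bigl((0,\infty)\setminus\sigma(\cA^\ep)\bigr)=\log\frac1{|Q_1|}+\fl\bigl((0,\infty)\setminus\Sigma_1\bigr)<\infty .
\end{equation}
\end{theorem}

\section{Bloch formulation along the light line}\label{bloch}

For a smooth real periodic function $\alpha=\alpha(x_1)$ and $v\in H^1(\T)$ put
\[
\fb_\alpha[v]=\int_\T A(\nabla+\ii\alpha e_1)v\cdot\overline{(\nabla+\ii\alpha e_1)v}
=\fb_0[v]+\int_\T\bigl(\alpha J(v)+\alpha^2A_{11}|v|^2\bigr),
\]
where $J(v)=2\Im\bigl((A\nabla v)_1\overline v\bigr)$. A gauge transformation turns $\fb_\alpha$ into the form of the Bloch fibre of $\cA$ with quasimomentum $(\int_0^1\alpha,0)$. The Bloch eigenvalues are continuous in the quasimomentum, and therefore
\begin{equation}\label{const}
\lambda\in\cG\quad\Longrightarrow\quad n_-\Bigl(\fb_\alpha-\lambda\int_\T\rho|\cdot|^2\Bigr)\ \text{ does not depend on }\alpha .
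\end{equation}

We fix real smooth periodic functions $\chi(x_1)\ge0$ and $\psi(x_2)$, with supports in $S$ and $S'$ respectively, such that $\int_\T\chi^2=\int_\T\psi^2=1$. We set $\mu=\int_\T(\psi')^2$ and $E_0=\mu+1$. Let $P_N$ be the projection of $L^2(\T)$ onto the span of ${\rm e}^{2\pi\ii n\cdot x}$, $|n|\le N$, and define
\[
Zv=\chi v\in L^2(\T),\qquad \Gamma=2E_0^{1/2}P_NZ .
\]
We regard $\Gamma$ as a map into the finite-dimensional range of $P_N$. Denote by $\cH$ the space $H^1(\T)$ with the norm
\[
\|v\|^2=\fb_0[v]+|\Gamma v|^2 .
\]
Since $|\Gamma v|\ge|\int\chi v|$, the Poincar\'e inequality on $S$ gives
\begin{equation}\label{poin}
\|v\|_{H^1(S)}\le C\|v\|,
\end{equation}
with $C$ independent of $N$. Hence $E_0\|Zv\|_{L^2}^2\le\frac14|\Gamma v|^2+CN^{-2}\|v\|^2$. We fix $N=N(h)$ so large that the operator $X=Z^*Z$ in $\cH$ satisfies the first of the inequalities
\begin{equation}\label{X}
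0\le E_0X\le\tfrac12I,\qquad \Gamma^*\Gamma\le4E_0X,\qquad \|X\|_{\rm HS}\le C .
\end{equation}
The second one is obvious. The bound for the Hilbert--Schmidt norm holds because, by \eqref{poin}, $Z$ factors through the embedding $H^1(\T)\subset L^2(\T)$, whose singular values have summable fourth powers.

Let $B$, $M$, $X_1$, $X_2$ be the compact self-adjoint operators in $\cH$ with the quadratic forms
\[
\int_\T J(v),\qquad\int_\T(\rho-A_{11})|v|^2,\qquad\int_\T\chi^2J(v),\qquad\int_\T\chi^4|v|^2 .
\]
Then $M\ge0$ and $\|X_1\|+\|X_2\|\le C$. No bounds on $B$ and $M$ will be used. As $\psi$ is independent of $x_1$ and is supported where $A=I$, $\rho=1$, we have
\begin{equation}\label{psi}
B\psi=M\psi=0,\qquad (X\psi,\psi)=1,\qquad \|\psi\|^2=\mu+|\Gamma\psi|^2 .
\end{equation}
In particular $\|\psi\|^2\ge2E_0>\mu$ by \eqref{X}, so $\Gamma\psi\ne0$.

For $E\in[-E_0,E_0]$ and $k\in{\mathbb C}\setminus\{0\}$ we introduce
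\[
T_0(k)=I+kB-k^2M,\qquad T(k,E)=T_0(k)-EX-\frac{E}{2k}X_1+\frac{E^2}{4k^2}X_2,
\]
and, whenever $T$ is invertible, the matrix $G(k,E)=\Gamma T(k,E)^{-1}\Gamma^*$. For real $k$ the operator $T-\Gamma^*\Gamma$ represents the form $\fb_\alpha-k^2\int\rho|\cdot|^2$ with
\begin{equation}\label{alpha}
\alpha=k-\frac{E}{2k}\chi^2 .
\end{equation}
Computing $n_-$ of the block operator $\bigl(\begin{smallmatrix}T&\Gamma^*\\ \Gamma&I\end{smallmatrix}\bigr)$ by means of its two Schur complements yields
\begin{equation}\label{inertia}
n_-(T-\Gamma^*\Gamma)=n_-(T)+n_-(I-G).
\end{equation}

\begin{lemma}\label{herg}
There exists $K_0=K_0(h)\ge1$ such that for $|E|\le E_0$ and $|k|\ge K_0$ one has
\[
\Im\bigl(-k^{-1}T\bigr)\ge\frac{\Im k}{4|k|^2}\ \ \text{ if }\Im k>0,\qquad\quad
-\partial_k\bigl(k^{-1}T\bigr)\ge\frac1{4k^2}\ \ \text{ if }k\in\R .
\]
In the first case $T$ is invertible, $\Im(kT^{-1})\ge0$ and $\|T^{-1}\|\le4|k|/\Im k$.
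\end{lemma}

\begin{proof}
Write
\[
-k^{-1}T=-k^{-1}(I-EX)-B+kM+\tfrac12Ek^{-2}X_1-\tfrac14E^2k^{-3}X_2,
\]
and use the inequalities $I-EX\ge\frac12$, $M\ge0$ and $|\Im k^{-p}|\le p|k|^{-p-1}\Im k$.
\end{proof}

The function $k\mapsto k+K_0^2/k$ maps the region $\{\Im k>0,\ |k|>K_0\}$ conformally onto the upper half-plane. In this variable $kT^{-1}$ is a Herglotz function, {\it i.e.} it is holomorphic with non-negative imaginary part.

\section{Auxiliary material}\label{aux}

\subsection{Boundary values of Herglotz functions}

We use Kolmogorov's inequality: if $\nu$ is a measure on $\R$ with finite total variation $\|\nu\|$, then
\begin{equation}\label{kolm}
\Bigl|\Bigl\{x\in\R:\Bigl|\int\frac{\dd\nu(s)}{s-x-\ii0}\Bigr|>t\Bigr\}\Bigr|\le\frac{C\|\nu\|}{t},\qquad t>0,
\end{equation}
with an absolute constant. It also holds for measures with values in a Hilbert space, see \cite[Chapter II]{Stein}.

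\begin{lemma}\label{boole}
Let $f$ be a Herglotz function and $\gamma\in\R$, and suppose that $|f(z)-\gamma z|\le m$ for $z=\ii$ and $z=2\ii$. Then
\[
\bigl|\{x\in[0,3]:|f(x+\ii0)-\gamma x|>t\}\bigr|\le Cm/t,\qquad t>0 .
\]
\end{lemma}

\begin{proof}
The Nevanlinna representation of $f$ can be written as
\[
f(z)=a+bz+(1+z^2)F(z),\qquad F(z)=\int\frac{\dd\nu(s)}{s-z},
\]
where $a+\ii b=f(\ii)$ and $\nu\ge0$ is finite. The assumptions give $|a|+|b-\gamma|\le2m$ and $|F(2\ii)|\le Cm$. Taking the imaginary part of $F(2\ii)$ we obtain $\int(s^2+4)^{-1}\dd\nu\le Cm$. Now
\[
F(z)=F(2\ii)+(z-2\ii)\int\frac{\dd\nu(s)}{(s-z)(s-2\ii)} .
\]
For $z\in[0,3]$ the region $|s|>6$ contributes at most $Cm$. The remaining integral is the Cauchy transform of a measure of total variation at most $Cm$. The claim follows from \eqref{kolm} if $t/m$ exceeds a large constant, and it is trivial otherwise.
\end{proof}

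\subsection{An elliptic estimate}

The next lemma expresses the fact that only $O(K^2)$ waves with frequency up to $K$ can be distinguished in the strip $S$, whatever the inclusion contains. Let $\vartheta(x_1)$ be a fixed smooth cut-off function, supported in $S$ and equal to one near ${\rm supp}\,\chi$.

\begin{lemma}\label{ell}
Let each of $L_1,\dots,L_4$ be the sum of a first-order differential operator with smooth coefficients and an integral operator with a smooth kernel supported in ${\rm supp}\,\chi\times{\rm supp}\,\chi$. Assume that all derivatives of the coefficients and kernels are bounded in terms of $h$. Suppose that $K\ge1$ and that the functions $v_n\in H^1(S)$ satisfy
\[
\Delta v_n=K\sum_pc_{np}L_pv_n\ \text{ in }S,\qquad |c_{np}|\le C,\qquad\quad \sum_n|\ell(v_n)|^2\le b\|\ell\|^2
\]
for all bounded linear functionals $\ell$ on $H^1(S)$. Then $\sum_n\|\vartheta v_n\|_{H^1(\T)}^2\le CbK^2$.
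\end{lemma}

\begin{proof}
The last assumption implies that $\sum_n\|Rv_n\|^2\le b\|R\|^2_{\rm HS}$ for every Hilbert--Schmidt operator $R$ defined on $H^1(S)$. For a cut-off function $\zeta$ supported in $S$ one has
\[
\zeta v_n=(1-\Delta)^{-1}\Bigl(\zeta v_n-[\Delta,\zeta]v_n-K\zeta\sum_pc_{np}L_pv_n\Bigr)\quad\text{on }\T .
\]
Apply this formula with a function $\zeta$ equal to one near ${\rm supp}\,\vartheta$, and substitute the result into the right-hand side of the same formula for $\vartheta v_n$. We obtain
\[
\vartheta v_n=K^2\sum_{p=1}^{25}c'_{np}R_pv_n,\qquad|c'_{np}|\le C,
\]
where the operators $R_p:H^1(S)\to H^3(\T)$ do not depend on $n$ and have norms at most $C$. As maps into $H^1(\T)$, the operators $P_K\vartheta$ and $K^2(I-P_K)R_p$ have squared Hilbert--Schmidt norms at most $CK^2$ and $CK^4\sum_{j\in{\mathbb Z}^2,\,|j|>K}|j|^{-4}\le CK^2$, respectively. The result follows.
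\end{proof}

\section{Proof of the main result}\label{mainproof}

\subsection{The forward wave}

Consider the self-adjoint operator
\[
{\mathcal M}=\begin{pmatrix}-B&M^{1/2}\\ M^{1/2}&0\end{pmatrix}\quad\text{in }\cH\oplus\cH,
\]
and let $\Omega$ be the compression of its spectral measure to the first summand. The operator $T_0(k)$ is a Schur complement of $I-k{\mathcal M}$, so
\begin{equation}\label{rep}
T_0(k)^{-1}=\int_\R\frac{\dd\Omega(s)}{1-ks},\quad \Im k>0,\qquad\quad\Omega\ge0,\quad\Omega(\R)=I .
\end{equation}
Put $Yv=(\Gamma v,Xv)$ and $w_K(s)=\min\{K|s|,(K|s|)^{-1}\}$, and define
\[
m(K)=K^{-1}+\Bigl\|Y\int w_K\,\dd\Omega\;Y^*\Bigr\| .
\]
The norm of a non-negative operator does not exceed its trace, and $\int_0^\infty w_K(s)K^{-1}\dd K\le2$ for every $s$. Therefore \eqref{X} gives
\begin{equation}\label{msum}
\int_1^\infty m(K)\,\frac{\dd K}{K}\le1+2\|Y\|_{\rm HS}^2\le C .
\end{equation}

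\begin{lemma}\label{forward}
For each $K\ge2K_0$ there exists $E_K\in[0,\mu]$ with the following property. For every $t\in(0,1]$, and for all $k\in[K,2K]$ outside a set of measure at most $CKm(K)/t$, the operators $T(k,E_K\pm t)$ are invertible and
\[
n_-\bigl(I-G(k,E_K-t)\bigr)=0,\qquad n_-\bigl(I-G(k,E_K+t)\bigr)\ge1 .
\]
\end{lemma}

\begin{proof}
For an operator $R$ in $\cH$ with $\|R\|\le1$ and for $|E|\le E_0$, set $R^E=(I-ERX)^{-1}R$. By \eqref{X} one has $\|R^E\|\le2$. For two such operators,
\begin{equation}\label{resid}
R^E-\widetilde R^E=(I+ER^EX)(R-\widetilde R)(I+EX\widetilde R^E).
\end{equation}
Let $\Omega_K=\Omega([-1/K,1/K])$, and consider the Hermitian matrices $G_K(E)=\Gamma\Omega_K^E\Gamma^*$.

Step 1: {\it the matrix $G(k,E)$ is close to $G_K(E)$ for most $k$.} Let $y\in[K,3K]$. Then
\[
\bigl|(1-\ii ys)^{-1}-{\bf 1}_{[-1/K,1/K]}(s)\bigr|\le Cw_K(s).
\]
Hence \eqref{rep} and the Cauchy--Schwarz inequality give $\|Y(T_0(\ii y)^{-1}-\Omega_K)Y^*\|\le Cm(K)$. Furthermore $\|T_0(\ii y)^{-1}\|\le1$, and by Lemma \ref{herg} the operator $T(\ii y,E)^{-1}$ differs from $(T_0(\ii y)-EX)^{-1}=(T_0(\ii y)^{-1})^E$ by at most $C/K$. Using \eqref{resid} we find that
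\[
\|G(\ii y,E)-G_K(E)\|\le Cm(K),\qquad y\in[K,3K].
\]
For a unit vector $\xi$, the expression $K^{-1}k\,(G(k,E)\xi,\xi)$ is a Herglotz function of $z=K^{-1}(k+K_0^2/k)$. On the relevant ranges $z=k/K+O(K^{-2})$, so Lemma \ref{boole} applies with $\gamma=(G_K(E)\xi,\xi)$ and $m=Cm(K)$. The size of the matrices depends only on $h$. By polarisation we conclude that, for each $E$ and each $t>0$,
\begin{equation}\label{close}
\bigl|\{k\in[K,2K]:\|G(k,E)-G_K(E)\|\ge t\}\bigr|\le CKm(K)/t .
\end{equation}
Here we have discarded the values $k\in[K,2K]$ at which $T(k,E)$ is not invertible. There are finitely many of them, by the analytic Fredholm theorem.

Step 2: {\it the largest eigenvalue $g(E)$ of $G_K(E)$ crosses the level one transversally.} Clearly $g(0)\le1$. By \eqref{psi} the vector $(\psi,0)$ lies in the kernel of ${\mathcal M}$, and so $\Omega_K^{1/2}\psi=\psi$. From the formula
\[
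\Omega_K^E=\Omega_K^{1/2}\bigl(I-E\Omega_K^{1/2}X\Omega_K^{1/2}\bigr)^{-1}\Omega_K^{1/2}
\]
and the Cauchy--Schwarz inequality we obtain
\[
(\Omega_K^\mu f,f)\ge\frac{|(f,\psi)|^2}{\|\psi\|^2-\mu(X\psi,\psi)}=\frac{|(f,\psi)|^2}{|\Gamma\psi|^2},\qquad f\in\cH .
\]
The choice $f=\Gamma^*\Gamma\psi$ shows that $g(\mu)\ge1$. Thus $g(E_K)=1$ for some $E_K\in[0,\mu]$. Next, by \eqref{X},
\[
\partial_EG_K=\Gamma\Omega_K^EX\Omega_K^E\Gamma^*\ge(4E_0)^{-1}G_K^2 ,
\]
and hence $g'\ge g^2/(4E_0)$ almost everywhere. It follows that $g(E_K-t)\le1-ct$ and $g(E_K+t)\ge1+ct$ for $0<t\le1$. It remains to apply \eqref{close} with $E=E_K\pm t$ and with $ct$ in place of $t$.
\end{proof}

\subsection{The backward waves}

\begin{lemma}\label{backward}
If $K_0(h)$ is sufficiently large, then for $K\ge2K_0$ and $-E_0\le E_-<E_+\le E_0$ one has
\[
\bigl|\bigl\{k\in[K,2K]:n_-(T(k,E_-))>n_-(T(k,E_+))\bigr\}\bigr|\le CK(E_+-E_-).
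\]
\end{lemma}

\begin{proof}
Set $W=k^{-1}T$. By Lemma \ref{herg}, on $[K,2K]$ one has $\partial_kW\le-cK^{-2}$, and clearly $\|\partial_EW\|\le C$. Thus $n_-(T(k,E))$ does not decrease with $k$, and the functions
\[
k_n(E)=\sup\bigl(\{K\}\cup\{k\in[K,2K]:n_-(T(k,E))<n\}\bigr),\qquad n=1,2,\dots,
\]
are Lipschitz continuous. All but finitely many of them are constant. If $k$ belongs to the set in the statement and $n=n_-(T(k,E_-))$, then $k_n(E_-)\le k\le k_n(E_+)$. It is therefore sufficient to prove that
\begin{equation}\label{flow}
\sum_n\max\{k_n'(E),0\}\le CK\qquad\text{for almost all }E .
\end{equation}

The derivative $k_n'$ vanishes almost everywhere on the set where $k_n\in\{K,2K\}$, so we fix $E$ and keep only the indices with $K<k_n<2K$. These $k_n$ are the points at which $W(\cdot,E)$ has a kernel, repeated according to its dimension. In each kernel choose a basis of vectors $v_n$ that is orthonormal with respect to the positive form $-\partial_kW$ and diagonalises the form $\partial_EW$. First-order perturbation theory, {\it i.e.} Schur reduction to the kernel, gives
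\[
k_n'=(\partial_EWv_n,v_n)
\]
after a suitable labelling. It also shows that the singular part of $(W^{-1}w,w)$, $w\in\cH$, at these points is $\sum_n|(w,v_n)|^2/(k_n-k)$.

Since $A=I$ on the support of $\chi$, for large $K_0$ we have
\[
(\partial_ETv,v)\le-(1-Ck^{-2})\|\chi v\|_{L^2}^2+k^{-1}\|\chi v\|_{L^2}\|\chi\partial_1v\|_{L^2}\le k^{-2}\|\chi\partial_1v\|_{L^2}^2 .
\]
Consequently,
\begin{equation}\label{speed}
k_n'\le CK^{-3}\|\vartheta v_n\|_{H^1(\T)}^2 .
\end{equation}

The expression $(W^{-1}w,w)$ is a Herglotz function of $z=k+K_0^2/k$. Its measure has mass at least $\frac34\sum_n|(w,v_n)|^2$ on $[K,3K]$. By Lemma \ref{herg}, its modulus at $z=\ii K$ is at most $CK\|w\|^2$. Comparing imaginary parts at this point, we obtain
\[
\sum_n|(w,v_n)|^2\le CK^2\|w\|^2,\qquad w\in\cH .
\]
Finally, in $S$ the equation $T(k_n,E)v_n=0$ reads
\[
\Delta v_n=-2\ii\alpha\partial_1v_n-\ii\alpha'v_n+(\alpha^2-k_n^2)v_n+4E_0\chi P_N(\chi v_n),
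\]
where $\alpha$ is given by \eqref{alpha} with $k=k_n$. The right-hand side is a combination of four fixed operators with the coefficients $k_n,1,k_n^{-1},k_n^{-2}$. In view of \eqref{poin}, Lemma \ref{ell} applies with $b=CK^2$ and gives $\sum_n\|\vartheta v_n\|_{H^1}^2\le CK^4$. Together with \eqref{speed} this proves \eqref{flow}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\theta(\Lambda)=\Lambda^{-1}|\cG\cap(\Lambda,4\Lambda)|\le3$. Then
\begin{equation}\label{dyadic}
\delta(\Lambda)=\sum_{j\ge1}4^{-j}\theta(4^{-j}\Lambda),
\end{equation}
so by Minkowski's inequality it suffices to prove \eqref{mainest} with $\theta$ in place of $\delta$. We consider two frequency regions.

Case 1: $\Lambda=K^2$, $K\ge2K_0$. Let $t\in(0,1]$, and suppose that $k\in[K,2K]$ lies outside the exceptional set of Lemma \ref{forward} and that $k^2\in\cG$. By \eqref{const}, the left-hand side of \eqref{inertia} takes the same value at $E_K-t$ and at $E_K+t$. The last term in \eqref{inertia} is larger at $E_K+t$, and therefore
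\[
n_-\bigl(T(k,E_K-t)\bigr)>n_-\bigl(T(k,E_K+t)\bigr).
\]
Lemmas \ref{forward} and \ref{backward} now give $\theta(K^2)\le C(m(K)/t+t)$. Choosing $t=\min\{1,m(K)^{1/2}\}$, we arrive at
\begin{equation}\label{key}
\theta(K^2)\le C\,m(K)^{1/2},\qquad K\ge2K_0 .
\end{equation}
By \eqref{msum}, this region contributes at most $C$ to the integral.

Case 2: $\Lambda<4K_0^2$. This region contributes at most $9\,\fl(\cG\cap(0,16K_0^2))$, so it is enough to show that
\begin{equation}\label{low}
\fl\bigl(\cG\cap(0,1)\bigr)\le C+2\log_+\int_Q\rho .
\end{equation}
Let $\ell(v)=\int_\T\chi v$, and consider the forms
\[
{\mathfrak q}_s[v]=(1-s)\bigl(\fb_0[v]+|\ell(v)|^2\bigr)+s\,\fb_{\pi\chi^2}[v],\qquad 0\le s\le1 .
\]
The equation $(\nabla+\ii\pi\chi^2e_1)v=0$ has no non-zero solution on the connected Lipschitz set $S\cup S'\subset\T$, since a solution would change sign over a period in $x_1$. By compactness and the Poincar\'e inequality, ${\mathfrak q}_s[v]\ge c\|v\|_{H^1(S)}^2$.

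Let $\tau_n(s)$ be the analytic branches of the eigenvalues of ${\mathfrak q}_s$ in $L^2(\T,\rho)$, with eigenfunctions $v_n$ orthonormal with respect to ${\mathfrak q}_s$. Then
\[
|\partial_s\log\tau_n|=|(\partial_s{\mathfrak q}_s)[v_n]|\le C\|\vartheta v_n\|_{H^1(\T)}^2 .
\]
By Bessel's inequality, Lemma \ref{ell} applies with $K=1$ and $b=C$ to the eigenfunctions with $\tau_n\le1$. Hence $\sum_{\tau_n\le1}|\partial_s\log\tau_n|\le C$. Integrating in $s$, we see that the eigenvalue counting functions of ${\mathfrak q}_0$ and ${\mathfrak q}_1$ coincide on $(0,1)$ outside a set of logarithmic measure at most $C$.

If $\lambda\in\cG\cap(0,1)$ lies outside this set, then by \eqref{const} the counting functions of $\fb_0+|\ell|^2$ and $\fb_0$ coincide at $\lambda$. The perturbation has rank one, so apart from finitely many $\lambda$ this means that
\[
1+g(\lambda)>0,\qquad g(\lambda):=\sum_n\frac{|\ell(u_n)|^2}{\nu_n-\lambda},
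\]
where $\nu_n$, $u_n$ are the eigenvalues and orthonormal eigenfunctions of $\fb_0$ in $L^2(\T,\rho)$. The function $\lambda(1+g(\lambda))$ is Herglotz, and hence so is $f(\lambda)=-\lambda^{-1}(1+g(\lambda))^{-1}$. Since $\nu_1=0$ and $u_1$ is constant, $f$ is positive on $(-\infty,0]$ and $f(0)=(\int\chi)^{-2}\int\rho$. Also $g(-1)\le\int\chi^2=1$, so that $f(-1)\ge1/2$. The Nevanlinna representation of $\log f$ gives
\[
\int_{\{f<0\}}\frac{\dd\lambda}{\lambda(\lambda+1)}=\log\frac{f(0)}{f(-1)}\le C+\log_+\int_Q\rho ,
\]
and \eqref{low} follows.

This proves \eqref{mainest}. The last assertion of the theorem holds because $\delta(\Lambda')\ge\delta(\Lambda)/2$ for all $\Lambda'\in[\Lambda,2\Lambda]$. \qed

\section{The rate for Lipschitz inclusions}\label{rate}

In this section the assumptions of Theorem \ref{ratethm} are in force, and the constants depend on $Q_0$ and $q$. The projection of $Q_0$ onto the $x_2$-circle is an arc $U=(y_-,y_+)$, and we denote the complementary arc by $U'$. Let $\cH_c\subset\cH$ consist of the functions that do not depend on $x_1$ and vanish for $x_2\in U$, and let $\Pi$ be the orthogonal projection onto $\cH_c$. As in \eqref{psi}, $B\Pi=M\Pi=0$. Hence $\Omega(\{0\})\ge\Pi$, and \eqref{rep} implies
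\begin{equation}\label{DK}
0\le\tfrac12\,\Omega\bigl(\{0<|s|\le1/K\}\bigr)\le D_K:=\Re T_0(\ii K)^{-1}-\Pi\le I .
\end{equation}

\begin{lemma}\label{layer}
For all $K>0$ one has $\|ZD_KZ^*\|\le CK^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Let $F=Z^*f$ with $\|f\|_{L^2}=1$, and put $w=(T_0(\ii K)^{-1}-\Pi)F$. Then $\|w\|\le C$, $\Pi w=0$ and $T_0(\ii K)w=(I-\Pi)F$. The quantity to be estimated is
\[
\cE:=(D_KF,F)=\Re\bigl((I-\Pi)F,w\bigr)=\|w\|^2+K^2\int_{Q_0}(\rho-A_{11})|w|^2 .
\]
In particular, $\int_{Q_0}\rho|w|^2\le CK^{-2}\cE$. Call $\phi\in\cH$ admissible if $\fb_0(\Pi F,\phi)=0$. For admissible $\phi$,
\begin{equation}\label{rhs}
\bigl|\bigl((I-\Pi)F,\phi\bigr)\bigr|=\bigl|(f,Z\phi)-(\Gamma\Pi F,\Gamma\phi)\bigr|\le C\|\phi\|_{L^2(S)},
\end{equation}
and so the equation for $w$ gives
\begin{equation}\label{weq}
\Bigl|\fb_0(w,\phi)+K\int_\T\bigl((A\nabla w)_1\overline\phi-w(A\nabla\overline\phi)_1\bigr)+K^2\int_{Q_0}(\rho-A_{11})w\overline\phi\Bigr|\le C\|\phi\|_{L^2(S)} .
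\end{equation}
Set $r=K^{-1/2}$, $\eta=K^{-1/2}\cE^{1/2}+K^{-1}$, and denote by $\langle w\rangle$ the average of $w$ with respect to $x_1$. We claim that
\begin{equation}\label{two}
\|w\|_{L^2(S\cap\{x_2\in U\})}\le C\eta,\qquad\|w-\langle w\rangle\|_{L^2(\{x_2\in U'\})}\le C\eta .
\end{equation}
On these sets the gradients of the two functions are bounded in $L^2$ by $C\cE^{1/2}$. By the one-dimensional Poincar\'e inequality it is therefore enough to prove \eqref{two} with the $2r$-neighbourhoods of $y_\pm$ removed. In both cases we use a cut-off function $\kappa(x_2)\in[0,1]$ with $|\kappa'|\le C/r$. It is supported in the relevant arc, at distance at least $r$ from its ends, and equals one at the points of the arc whose distance from the ends exceeds $2r$.

For the first bound, take interior cones of $Q_0$ with vertices on the lines $x_2=y_\pm$, and join their axes by a curve in $Q_0$. This shows that every line $x_2=y$ with $y\in[y_-+r,y_++r]$ contains the centre of a square of side $cr$, parallel to the axes and contained in $Q_0$. For each such square take a continuous periodic sawtooth function of $x_1$ whose slope equals one outside the projection of the square. Gluing these functions by a partition of unity in $x_2$, we obtain a real function $\zeta$ such that
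\[
|\zeta|\le C,\qquad|\nabla\zeta|\le C/r,\qquad\partial_1\zeta=1\ \text{ on }Q_1\cap{\rm supp}\,\kappa .
\]
The function $\phi=\kappa^2\zeta w$ is admissible. For this $\phi$, the real part of the second term in \eqref{weq} equals
\[
-K\int_\T\bigl(A\nabla(\kappa^2\zeta)\bigr)_1|w|^2=-K\|\kappa w\|_{L^2(Q_1)}^2+O(\cE),
\]
where we have used the inequality $A\le\rho I$ on $Q_0$. Estimating the other terms, we get
\[
K\|\kappa w\|_{L^2(Q_1)}^2\le C\cE+C\bigl(r^{-1}\cE^{1/2}+1\bigr)\|\kappa w\|_{L^2(Q_1)},
\]
which implies $\|\kappa w\|_{L^2(Q_1)}\le C\eta$.

For the second bound, expand $w=\sum_nw_n(x_2){\rm e}^{2\pi\ii nx_1}$ and use the admissible function
\[
\phi=\kappa^2\sum_{n\ne0}{\rm sgn}(n)\,w_n{\rm e}^{2\pi\ii nx_1}.
\]
The imaginary part of the expression in \eqref{weq} gives
\[
4\pi K\sum_n|n|\,\|\kappa w_n\|_{L^2}^2\le C\bigl(r^{-1}\cE^{1/2}+1\bigr)\|\kappa(w-\langle w\rangle)\|_{L^2},
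\]
and the proof of \eqref{two} is complete.

Let $\widetilde w(x_2)$ be the average of $w$ over $|x_1|<h$. We apply the inequality $|g(y_\pm)|\le C(r^{-1/2}\|g\|_{L^2}+r^{1/2}\|g'\|_{L^2})$ to $g=\widetilde w$ on $U$ and to $g=\widetilde w-\langle w\rangle$ on $U'$. By \eqref{two}, this yields $|\langle w\rangle(y_\pm)|\le CK^{1/4}\eta$. Define $w_c\in\cH_c$ by subtracting from $\langle w\rangle$, on $U'$, the affine function with the same values at the ends of $U'$. The function $\Pi F$ vanishes at these ends, so $w-w_c$ is admissible. By \eqref{rhs} and \eqref{two},
\[
\cE=\Re\bigl((I-\Pi)F,w-w_c\bigr)\le C\|w-w_c\|_{L^2(S)}\le CK^{1/4}\eta=C\bigl(K^{-1/4}\cE^{1/2}+K^{-3/4}\bigr).
\]
Hence $\cE\le CK^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratethm}]
The operator $Y$ is the composition of $Z$ with an operator of norm at most $C$. We decompose $\R\setminus\{0\}$ into the sets $2^{j-1}<K|s|\le2^j$. Then \eqref{DK} and Lemma \ref{layer} give
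\[
m(K)\le K^{-1}+C\sum_{j\in{\mathbb Z}}2^{-|j|}(2^j/K)^{1/2}\le CK^{-1/2},\qquad K\ge1 .
\]
By \eqref{key} we have $\theta(\Lambda)\le C\Lambda^{-1/8}$ for $\Lambda\ge4K_0^2$, and for smaller $\Lambda$ this bound is trivial. The theorem follows from \eqref{dyadic}.
\end{proof}

\section{Spectra of the operators $\cA^\ep$ on the whole half-line}\label{global}

Here we prove Theorem \ref{globalthm}. The constants now depend on $Q_0$ and $A_0$. We use the known result that $\sigma(\cA^\ep)$ converges to $\Sigma_0$ locally in the Hausdorff sense: within any bounded interval, each of the two sets lies in an $o(1)$-neighbourhood of the other, see \cite{HL}, \cite{Zhikov}, \cite[Section 9]{CC}.

By Parseval's identity,
\[
\frac{\beta(\lambda)}{\lambda}=|Q_1|+\sum_j\frac{\lambda_j}{\lambda_j-\lambda}\Bigl(\int_{Q_0}\varphi_j\Bigr)^2 .
\]
This is a Herglotz function that equals one at the origin and tends to $|Q_1|$ as $\lambda\to-\infty$. The Nevanlinna representation of its logarithm gives
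\begin{equation}\label{zh}
\fl\bigl((0,\infty)\setminus\Sigma_0\bigr)=\log\bigl(1/|Q_1|\bigr).
\end{equation}

For $u\in H^1(Q_1)$ let ${\mathcal P}u$ be the solution of ${\rm div}(A_0\nabla{\mathcal P}u)=0$ in $Q_0$ that has the same trace on $\partial Q_0$ as $u$. Consider the form
\[
{\mathfrak m}_\lambda[u]=\sum_j\frac{\lambda_j}{\lambda_j-\lambda}\bigl|({\mathcal P}u,\varphi_j)_{L^2(Q_0)}\bigr|^2,\qquad u\in H^1(Q_1).
\]

\begin{lemma}\label{dn}
For each $\eta>0$, the set ${\mathcal B}_\eta=\{\lambda\ge1:\|{\mathfrak m}_\lambda\|>\eta\}$ has finite logarithmic measure.
\end{lemma}

\begin{proof}
By the local boundedness of solutions of elliptic equations and the Sobolev embedding,
\[
|{\mathcal P}u(x)|\le C\,{\rm dist}(x,\partial Q_0)^{-1/4}\|{\mathcal P}u\|_{L^8(Q_0)}\le C\,{\rm dist}(x,\partial Q_0)^{-1/4}\|u\|_{H^1(Q_1)} .
\]
Thus ${\mathcal P}:H^1(Q_1)\to L^2(Q_0)$ is a Hilbert--Schmidt operator, and the norms $p_j$ of the rank-one forms $|({\mathcal P}u,\varphi_j)|^2$ are summable. If $\lambda\in[\Lambda,2\Lambda]$ and $\Lambda$ is large, the terms with $\lambda_j>4\Lambda$ contribute at most $\eta/2$ to $\|{\mathfrak m}_\lambda\|$. To the remaining terms we apply \eqref{kolm} in the space of Hilbert--Schmidt operators, which gives
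\[
\fl\bigl({\mathcal B}_\eta\cap[\Lambda,2\Lambda]\bigr)\le\frac{C}{\eta\Lambda}\sum_{\lambda_j\le4\Lambda}\lambda_jp_j .
\]
The sum of the right-hand sides over dyadic values of $\Lambda$ is at most $C\eta^{-1}\sum_jp_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globalthm}]
Denote the symmetric difference in the statement by $\Xi_\ep$. We take large numbers $R_1$, $R_2$ and consider three regions.

Case 1: $\lambda\le R_1$. For small $\ep$ we have $\ep^{-2}A^\ep\ge cI$. Hence the first band of $\cA^\ep$ contains a fixed interval $[0,c]$, and the number of bands meeting $[0,R_1+1]$ is bounded uniformly in $\ep$. For sets with a bounded number of components, Hausdorff convergence implies convergence in measure. Also $\ep^{-2}\Sigma_1\supset[0,R_1]$ for small $\ep$, because $\Sigma_1$ contains an interval $[0,c]$. Therefore $\fl(\Xi_\ep\cap(0,R_1))\to0$.

Case 2: $R_1\le\lambda\le\ep^{-2}R_2$. Let $\lambda\notin\{\lambda_j\}_j\cup{\mathcal B}_\eta$ and $z=\ep^2\lambda$. In the fibre form $\int_Q(A^\ep\nabla u\cdot\overline{\nabla u}-z|u|^2)$, defined on $\varkappa$-quasiperiodic functions, write $u={\mathcal P}u+v$ on $Q_0$ and eliminate $v\in H_0^1(Q_0)$. The eliminated block is non-degenerate and does not depend on $\varkappa$. The Schur complement is
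\[
{\mathfrak s}_\varkappa[u]=\int_{Q_1}\bigl(|\nabla u|^2-z|u|^2\bigr)+\ep^2\int_{Q_0}A_0\nabla{\mathcal P}u\cdot\overline{\nabla{\mathcal P}u}-z\,{\mathfrak m}_\lambda[u].
\]
The last two terms are together bounded in modulus by $\eta'\int_{Q_1}(|\nabla u|^2+z|u|^2)$, where $\eta'=C\ep^2+R_2\eta$. Assume that $\eta'<1/2$, and put $z_\pm=z(1\pm\eta')/(1\mp\eta')$. The min--max principle now has two consequences.

(i) If $[z_-,z_+]\cap\Sigma_1=\emptyset$, then ${\mathfrak s}_\varkappa$ is non-degenerate for all $\varkappa$, and so $\lambda\notin\sigma(\cA^\ep)$.

(ii) If $[z_-,z_+]$ lies in the interior of a band of the Neumann Laplacian, then $n_-({\mathfrak s}_\varkappa)$ is not constant in $\varkappa$, and so $\lambda\in\sigma(\cA^\ep)$.

In all other cases $[z_-,z_+]$ contains one of the finitely many Neumann band edges in $(0,3R_2]$. Hence the logarithmic measure of the part of $\Xi_\ep$ in this region is at most
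\[
C(R_2)(\ep^2+\eta)+\fl\bigl({\mathcal B}_\eta\cap[R_1,\infty)\bigr)+\fl\bigl([R_1,\infty)\setminus\Sigma_0\bigr).
\]
For a given $R_2$ we first choose $\eta$ small, and then choose $R_1$ large, using Lemma \ref{dn} and \eqref{zh}. Together with Case 1 this shows that
\begin{equation}\label{upto}
\fl\bigl(\Xi_\ep\cap(0,\ep^{-2}R_2)\bigr)\to0\qquad\text{for each }R_2 .
\end{equation}

Case 3: $\lambda\ge\ep^{-2}R_2$. For small $\ep$, Theorem \ref{ratethm} with $q=1/2$ gives
\[
|(0,\Lambda)\setminus\ep^2\sigma(\cA^\ep)|\le C\Lambda^{7/8}.
\]
By \eqref{upto}, the same bound holds for $\Sigma_1$. It follows that $\fl(\Xi_\ep\cap(\ep^{-2}R_2,\infty))\le CR_2^{-1/8}$, uniformly in $\ep$.

Letting $R_2\to\infty$ we conclude that $\fl(\Xi_\ep)\to0$. The complements of $\Sigma_0$ and $\ep^{-2}\Sigma_1$ in $(0,\infty)$ intersect only in $(c\ep^{-2},\infty)$, so by \eqref{zh} their intersection has vanishing logarithmic measure. This proves \eqref{total}.
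\end{proof}

\section{A sum rule in arbitrary dimension}\label{sumrule}

For $d\ge3$ the number of waves in Lemma \ref{ell} is of order $K^d$, and the resulting version of Lemma \ref{backward} is too weak for our purposes. We do not know whether Theorem \ref{main} holds in these dimensions. The following bound needs neither $d=2$ nor periodicity. It is modelled on the one-dimensional theory of the quasimomentum \cite{KK} and on its potential-theoretic form \cite{EL}.

\begin{theorem}\label{sumthm}
Let $A$ and $\rho$ be real, measurable, bounded and uniformly positive on $\R^d$, $d\ge2$, with $A$ symmetric and $A_{11}\le\rho$. Suppose that $A=I$, $\rho=1$ on a cylinder $\R\times\omega$, where $\omega\subset\R^{d-1}$ is a bounded domain with first Dirichlet eigenvalue $\mu_\omega$. Then the gaps $(a_n^2,b_n^2)$, $0\le a_n<b_n$, in the spectrum of $\cA$ satisfy
\[
\sum_n(b_n-a_n)^2\le2\mu_\omega .
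\]
\end{theorem}

\begin{proof}
Let $\psi_\omega>0$ be the first Dirichlet eigenfunction of $\omega$, extended by zero, and let $f_j={\bf 1}_{(j,j+1)}(x_1)\psi_\omega(x')$. The functions
\[
F_j(k)=\bigl((\cA-k^2)^{-1}f_0,f_j\bigr)
\]
are holomorphic and locally uniformly bounded on $\{k:k^2\notin\sigma(\cA)\}$. Let $u$ be the upper semicontinuous regularisation of $\limsup_{j\to\infty}j^{-1}\log|F_j|$. It is subharmonic on this set.

Let $\Im k>0$, $0<s<1$ and $\gamma(x_1)=s{\bf 1}_{(1,j)}(x_1)$. Conjugation by the bounded invertible multiplier $\exp(\ii k\int_0^{x_1}\gamma)$ turns the form of $\cA-k^2$ into
\[
{\mathfrak t}[v]=\int\bigl(A\nabla v\cdot\overline{\nabla v}+k\gamma J(v)-k^2(\rho-\gamma^2A_{11})|v|^2\bigr).
\]
Since $\Im(-{\mathfrak t}[v]/k)\ge(1-s^2)\Im k\int\rho|v|^2$, the conjugated resolvent is bounded uniformly in $j$. Thus $|F_j(k)|\le C(k,s){\rm e}^{-sj\Im k}$, and therefore $u(k)\le-|\Im k|$. On the other hand, by the maximum principle $F_j(\ii y)$ is not less than the same quantity for the Dirichlet Laplacian in the cylinder. This gives
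\[
u(\ii y)\ge-(y^2+\mu_\omega)^{1/2},\qquad y>0 .
\]

Let $(a,b)$ be a bounded real interval on which $k^2\notin\sigma(\cA)$, and put $p(k)=\Re\sqrt{(k-a)(b-k)}$. This function is harmonic in the plane cut along $\R\setminus(a,b)$, vanishes on the cuts, and equals $|\Im k|+o(1)$ at infinity. By the maximum principle $u\le-p$. We apply the Poisson inequality to the non-positive subharmonic function $u+\Im k$ in the upper half-plane. For any finite family of disjoint intervals of the above kind it gives
\[
(y^2+\mu_\omega)^{1/2}-y\ge\frac y\pi\sum_{(a,b)}\int_a^b\frac{\sqrt{(x-a)(b-x)}}{x^2+y^2}\,\dd x .
\]
Multiplying by $y$ and letting $y\to\infty$, we get $\mu_\omega/2\ge\sum(b-a)^2/8$. Each gap supplies the two intervals $\pm(a_n,b_n)$, and the result follows.
\end{proof}

\section{Two particular examples}\label{examples}

\subsection{Dielectric rods in a vacuum}

Consider a square array of disjoint rods, each contained in the interior of its cell, with relative permittivity $n^2(x)\ge1$. For waves propagating perpendicularly to the rods, the Maxwell system splits into two problems of the form considered above, see \cite{FK}. One polarisation corresponds to $A=n^{-2}I$, $\rho=1$, and the other to $A=I$, $\rho=n^2$. Both satisfy \eqref{H}. By Theorem \ref{main}, the stop bands of each polarisation have density zero, for every cross-section and every bounded measurable $n$. If the cross-section is a Lipschitz domain and $n\ge n_0>1$ on it, then by Theorem \ref{ratethm} the forbidden frequencies below $k$ have total measure at most $Ck^{3/4}$. The constant does not depend on an upper bound for $n$. Air holes in a dielectric violate \eqref{H} and are not covered.

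\subsection{Impenetrable obstacles}

In Section \ref{global} we obtained the bound $|(0,\Lambda)\setminus\Sigma_1|\le C\Lambda^{7/8}$ for a lattice of sound-hard obstacles. The same bound holds for sound-soft obstacles. Indeed, the proofs of \eqref{key} and Lemma \ref{layer} apply without change if we take $A=I$, $\rho=1$ and replace $\cH$ by its subspace of functions vanishing on $Q_0$. Thus, with either boundary condition, the Laplacian outside a square lattice of discs with disjoint closures has spectrum of density one.

\end{document}
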